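\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{enumitem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\PL}{\Omega_{\textup{PL}}}
\newcommand{\conn}{$(n{-}1)$-connected}
\newcommand{\bmt}{Bianchi-Massey tensor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\setlist{leftmargin=*}

\title[The rational classification of $(n{-}1)$-connected manifolds]
{A short proof of the rational classification of $(n{-}1)$-connected
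manifolds of dimension up to $5n{-}3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Crowley and Nordström: for $n \geq 2$,
the cohomology algebra and the \bmt{} form a complete rational homotopy
invariant of closed \conn{} manifolds of dimension at most $5n{-}3$, and the
formal ones are those for which the tensor is zero.

The proof builds one model for two manifolds at once, by repeated use of a
single lemma about Poincar\'e duality. It needs neither a description of the
minimal model nor homotopy transfer.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the question of when an isomorphism between the
rational cohomology algebras of two highly connected closed manifolds comes
from a rational homotopy equivalence. For \conn{} manifolds of dimension at
most $4n{-}2$, where $n \geq 2$, the answer is always, since these are formal
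by a theorem of Miller \cite{miller}. From dimension $4n{-}1$ onwards Massey
products can get in the way. Crowley and Nordström \cite{CN} showed that up to
dimension $5n{-}3$ all the obstructions are contained in one linear map, which
they named the \emph{\bmt}.

Our purpose is to give a simpler proof of their theorem. It uses only linear
algebra and Sullivan's correspondence between spaces and differential graded
algebras. No result of \cite{CN} is assumed, not even that the \bmt{} is
well-defined.

Manifolds are taken to be connected, and cohomology has rational coefficients.
A DGA is a unital, graded commutative differential graded algebra over $\Q$,
concentrated in non-negative degrees. We write $|x|$ for the degree of $x$, and
$\phi_\#$ for the map on cohomology induced by a DGA homomorphism $\phi$.

\subsection{The \bmt}
\label{subsec:def}

We recall the definition from \cite[\S 1.1]{CN}. Write $\cG^k V$ for the $k$th
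graded symmetric power of a graded vector space $V$, so that
$\Lambda V = \bigoplus_k \cG^k V$ is the free graded commutative algebra on
$V$. For a graded commutative algebra $H$, put
\[
E := \ker(\cG^2 H \to H), \qquad \cB(H) := \ker(\cG^2 E \to \cG^4 H).
\]
The first map is the product of $H$, and the second is the product of
$\Lambda H$. Thus $E$ is the space of quadratic relations of $H$, and $\cB(H)$
is the space of quadratic identities between those relations.

Suppose now that $H$ is the cohomology of a DGA $\cA$. Choose a graded linear
map $\alpha : H \to \cA$ that sends each class to a closed representative, and
let $\alpha^2 : \cG^2 H \to \cA$ be given by
$x \cdot y \mapsto \alpha(x)\alpha(y)$. This is exact on $E$, so we can also
choose a linear map $\gamma : E \to \cA$ of degree $-1$ with
$d\gamma = \alpha^2$ on $E$.

\begin{defn}
\label{def:bmt}
The \emph{\bmt} of $\cA$ is the map $\cF : \cB(H) \to H$ of degree $-1$ given
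by
\begin{equation}
\label{eq:bmt}
\cF\Big(\sum_i e_i \cdot e'_i\Big)
:= \Big[\sum_i \gamma(e_i)\,\alpha^2(e'_i)\Big]
\qquad (e_i, e'_i \in E).
\end{equation}
\end{defn}

We check in Lemma \ref{lem:invariance} that this makes sense and does not
depend on $\alpha$ or $\gamma$. For a space $X$ we abbreviate $\cB(H^*(X))$ to
$\cB(X)$, and write $\cF_X$ for the \bmt{} of Sullivan's DGA $\PL(X)$ of
rational polynomial forms \cite[\S 10]{FHT}.

\subsection{Classification and formality}

Denote the rationalisation of a simply-connected space $X$ by $X_\Q$, and
identify $H^*(X_\Q)$ with $H^*(X)$. An isomorphism $G : H \to H'$ of graded
algebras induces an isomorphism $\cB(H) \to \cB(H')$, which we also call $G$.
The results to be proved are \cite[Theorems 1.2 and 1.3]{CN}.

\begin{thm}[Crowley--Nordström]
\label{thm:type}
Let $n \geq 2$ and $m \leq 5n{-}3$. Let $M$ and $M'$ be closed simply-connected
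$m$-manifolds whose rational cohomology vanishes in degrees $0 < j < n$. For an
isomorphism of graded algebras $G : H^*(M) \to H^*(M')$, the following are
equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G = g^*$ for some homotopy equivalence $g : M'_\Q \to M_\Q$.
\item $\cF_{M'} \circ G = G \circ \cF_M$ as maps $\cB^{m+1}(M) \to H^m(M')$.
\end{enumerate}
\end{thm}

\begin{thm}[Crowley--Nordström]
\label{thm:formal}
A manifold $M$ as in Theorem \ref{thm:type} is formal precisely when $\cF_M$
vanishes on $\cB^{m+1}(M)$.
\end{thm}

Both are consequences of the algebraic Theorem \ref{thm:alg}. Since $E$ is
concentrated in degrees $\geq 2n$, we have $\cB^{m+1}(M) = 0$ for
$m \leq 4n{-}2$, so the argument proves Miller's theorem as well.

\subsection{Relation to earlier work}

The proof in \cite[\S 3]{CN} classifies minimal Sullivan algebras, in two
stages. One stage reconstructs a minimal algebra from a truncation and a
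partial Poincar\'e class, following Kreck and Triantafillou \cite{KT}. The
other describes the generators of the truncation range by range, in order to
compare the partial Poincar\'e class with $\cF$. That analysis also shows which
tensors can occur, a question that we do not address.

A second route goes through $C_\infty$-algebras. Fiorenza, Kawai, Lê and
Schwachhöfer \cite{FKLS} transfer the product to cohomology along a Hodge-type
decomposition, and express the classification in terms of the Harrison class of
the ternary operation. Fiorenza and Lê \cite{FL} compare that class with $\cF$,
and Lê \cite{Le} develops the obstruction theory further. This route rests on
the homotopy transfer theorem and on Kadeishvili's theorem \cite{Kad}, and over
$\Q$ the decomposition is obtained from the Poincar\'e duality models of
Lambrechts and Stanley \cite{LS}.

Several ingredients of our proof are borrowed. Building a non-minimal model on
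generators of the whole cohomology algebra goes back to Halperin and Stasheff
\cite{HS}, and maps out of a model of the cohomology are used to study
formality by Zhou \cite{Zhou} and by Yang and Liu \cite{YL}. Correcting a
generator by a closed element found from Poincar\'e duality is the device of
Fern\'andez and Muñoz \cite[Theorem 3.1]{FM}, and it recurs in the proofs of
\cite[Proposition 3.4 and Lemma 3.5]{CN}. The latter proof also contains
counterparts, inside the minimal model, of the degree counts in our Proposition
\ref{prop:start}.

What is new is the way these are combined. We construct a single DGA that maps
to both of the given ones, and that is surjective on cohomology from the very
first step. Poincar\'e duality can then always be applied in the known algebra
$H$, so there are no truncations or partial Poincar\'e classes, and no need to
describe the generators beyond the quadratic relations. Both stages of the
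original proof become instances of one statement, Lemma \ref{lem:key}.

\section{Invariance of the \bmt}
\label{sec:invariance}

This section justifies Definition \ref{def:bmt}. The result is due to Crowley
and Nordström \cite[Lemma 2.5 and Remark 2.6]{CN}. In place of their explicit
calculation for a change of $\alpha$, we use the standard path object of a DGA.

\begin{lem}
\label{lem:invariance}
The formula \eqref{eq:bmt} defines a linear map $\cF : \cB(H) \to H$ that is
independent of $\alpha$ and $\gamma$. If $\phi : \cA \to \cA'$ is a
quasi-isomorphism, then $\cF' \circ \phi_\# = \phi_\# \circ \cF$.
\end{lem}

\begin{proof}
For $e, e' \in E$ of degrees $p$ and $q$,
\[
(-1)^{p-1} d\big(\gamma(e)\gamma(e')\big)
= \gamma(e)\alpha^2(e') - (-1)^{pq}\gamma(e')\alpha^2(e).
\]
So $\gamma(e)\alpha^2(e')$ is graded symmetric modulo exact terms, and defines
a map $\cG^2 E \to \cA/d\cA$. (In particular \eqref{eq:bmt} agrees with the
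symmetrised formula used in \cite{CN}.) The differential of this map is
$e \cdot e' \mapsto \alpha^2(e)\alpha^2(e')$, which factors through $\cG^4 H$.
Hence its values on $\cB(H)$ are cohomology classes.

Two choices of $\gamma$ for the same $\alpha$ differ by a map with closed
values. As $\alpha^2(e')$ is exact, they give the same $\cF$.

Two choices $\alpha_0$, $\alpha_1$ of $\alpha$ satisfy
$\alpha_1 = \alpha_0 + d\beta$ for some linear map $\beta : H \to \cA$ of
degree $-1$. Let $\tA := \Lambda(t, dt) \otimes \cA$, with $|t| = 0$. The
inclusion $\cA \to \tA$ is a quasi-isomorphism, and we use it to identify
$H^*(\tA)$ with $H$. The evaluations $\epsilon_0, \epsilon_1 : \tA \to \cA$ at
$t = 0, 1$ are left inverses of the inclusion, so both induce the identity of
$H$. For $\tA$, choose the representatives
$\tilde\alpha := \alpha_0 + d(t\beta)$ and any corresponding $\tilde\gamma$.
Then $\epsilon_s$ carries the cocycle in \eqref{eq:bmt} for
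$(\tilde\alpha, \tilde\gamma)$ to the one for
$(\alpha_s, \epsilon_s\tilde\gamma)$. Thus $\alpha_0$ and $\alpha_1$ give the
same $\cF$.

Finally, if we identify $H^*(\cA')$ with $H$ by $\phi_\#$, then $\cF'$ can be
computed from $(\phi\alpha, \phi\gamma)$.
\end{proof}

\section{The rational homotopy type}
\label{sec:type}

We now prove the classification, first for DGAs and then for manifolds.

\subsection{Common models}

A finite-dimensional graded commutative algebra $H$ is \emph{$m$-dimensional
Poincar\'e} if $H^0 = \Q$, $H^m \cong \Q$, and the product
$H^j \times H^{m-j} \to H^m$ is a perfect pairing for all $j \in \mathbb{Z}$.
It is \emph{\conn} if $H^j = 0$ for $0 < j < n$.

\begin{thm}
\label{thm:alg}
Let $n \geq 2$ and $m \leq 5n{-}3$. Let $\cA$ and $\cA'$ be DGAs whose
cohomology algebras are \conn{} and $m$-dimensional Poincar\'e. Let
$G : H^*(\cA) \to H^*(\cA')$ be an isomorphism of graded algebras such that
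$\cF' \circ G = G \circ \cF$ on $\cB^{m+1}(H^*(\cA))$. Then there are a DGA
$\cN$ and quasi-isomorphisms $f : \cN \to \cA$ and $f' : \cN \to \cA'$ with
$f'_\# = G \circ f_\#$.
\end{thm}

Until the end of \S\ref{subsec:middle} we assume the hypotheses of the theorem,
and use $G$ to identify both cohomology algebras with a single algebra $H$.
Thus $\cF = \cF'$ on $\cB^{m+1}(H)$.

\begin{defn}
A \emph{bridge} is a DGA $\cN$ with $\cN^0 = \Q$ and $\cN^1 = 0$, together with
homomorphisms $f : \cN \to \cA$ and $f' : \cN \to \cA'$ that induce the same
surjective map $H^*(\cN) \to H$. We denote the kernel of this map by $R$, and
call $\cN$ a \emph{$k$-bridge} if $R^{\leq k} = 0$.
\end{defn}

In these terms we are looking for a bridge with $R = 0$. The plan is to start
from a free algebra on generators of $H$, and to kill $R$ by adjoining further
generators. Doing so creates new cohomology classes, on which $f_\#$ and
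$f'_\#$ might disagree. Lemma \ref{lem:key} reduces this difficulty to certain
cocycles of degree $m$. In the first step $f$ and $f'$ evaluate the \bmt s on
those cocycles, and in all later steps the cocycles represent no new classes.

\subsection{Extending a bridge by Poincar\'e duality}
\label{subsec:extend}

Fix a $2$-bridge $\cN$ and an integer $k$. Choose closed elements $r_i \in \cN$
whose classes form a homogeneous basis of $R^{\leq k}$, and let
\[
\tN := \Lambda(v_i) \otimes \cN, \qquad dv_i = r_i,
\qquad |v_i| = |r_i| - 1 \geq 2 .
\]
The elements $f(r_i)$ and $f'(r_i)$ are exact. Extend $f$ and $f'$ to $\tN$ by
choosing primitives of them as the values $f(v_i)$ and $f'(v_i)$.

Call $z \in \tN$ \emph{linear} if
\begin{equation}
\label{eq:linear}
z = y + \sum_i v_i x_i \qquad \text{with } y, x_i \in \cN .
\end{equation}
The \emph{coefficients} $x_i$ are determined by $z$. If $z$ is closed then so
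are its coefficients, because the coefficients of $dz$ are $\pm dx_i$.

\begin{lem}
\label{lem:key}
Suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
\item in degrees $\leq k$, the algebra $\tN$ is spanned over $\Q$ by $\cN$ and
the $v_i$;
\item every closed $z \in \tN^m$ is linear;
\item $[f(z)] = [f'(z)]$ for every closed $z \in \tN^m$ whose coefficients all
have $[x_i] \in R$.
\end{enumerate}
Then $\tN$ becomes a $k$-bridge after adding suitable closed elements to the
values $f'(v_i)$.
\end{lem}

\begin{proof}
Let $Z$ be the space of closed elements of $\tN^m$. By (b) we can define linear
maps
\begin{align*}
\delta : Z &\to H^m, & z &\mapsto [f(z)] - [f'(z)], \\
\sigma : Z &\to \textstyle\bigoplus_i H^{m-|v_i|},
& z &\mapsto \big(f_\#[x_i]\big)_i .
\end{align*}
Condition (c) says that $\ker\sigma \subseteq \ker\delta$, so
$\delta = \lambda \circ \sigma$ for some linear map
$\lambda : \bigoplus_i H^{m-|v_i|} \to H^m$. By Poincar\'e duality, the
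restriction of $\lambda$ to the $i$th summand is left multiplication by a class
$a_i \in H^{|v_i|}$. Add a closed representative of $a_i$ to $f'(v_i)$, for each
$i$. For $z \in Z$, this changes $[f'(z)]$ by
\[
\sum_i a_i \, f'_\#[x_i] = \sum_i a_i \, f_\#[x_i] = \delta(z) .
\]
After the change, therefore, $f_\# = f'_\#$ on $H^m(\tN)$.

Now let $u \in H^j(\tN)$ for any $j$, and let $h \in H^{m-j}$. As $\cN$ is a
bridge, there is a $w \in H^{m-j}(\cN)$ with $f_\# w = f'_\# w = h$. Then
\[
(f_\# u - f'_\# u)\, h = f_\#(uw) - f'_\#(uw) = 0 .
\]
Since $h$ is arbitrary, Poincar\'e duality gives $f_\# u = f'_\# u$. This common
map is already onto when restricted to $H^*(\cN)$, so $\tN$ is a bridge.

It remains to check injectivity in degrees $\leq k$. By (a), a closed element
of such a degree has the form $y + \sum c_i v_i$ with $y \in \cN$ and
$c_i \in \Q$. Closedness gives $\sum c_i [r_i] = 0$ in $H^*(\cN)$, so all the
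$c_i$ vanish. If moreover $f_\#[y] = 0$, then $y$ is cohomologous in $\cN$ to a
linear combination of the $r_i = dv_i$, and so is exact in $\tN$.
\end{proof}

\subsection{Quadratic relations and the \bmt}
\label{subsec:start}

The first application of the lemma is the only place where we need the
hypothesis that $\cF = \cF'$.

\begin{prop}
\label{prop:start}
There exists a $(3n{-}2)$-bridge.
\end{prop}

\begin{proof}
Make choices $(\alpha, \gamma)$ for $\cA$ and $(\alpha', \gamma')$ for $\cA'$
as in \S\ref{subsec:def}. Let $C \subseteq H^{>0}$ be a graded complement to the
span of the products of classes of positive degree. Then $C$ generates $H$, and
is concentrated in degrees $\geq n$. Let $\cN := \Lambda C$ with zero
differential, and define $f$ and $f'$ to equal $\alpha$ and $\alpha'$ on $C$.
Both induce the multiplication map $\Lambda C \to H$, so $\cN$ is a bridge.

By the choice of $C$, the elements of $R \subseteq \Lambda C$ have no constant
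or linear terms. Hence $R$ is concentrated in degrees $\geq 2n$. Since terms of
word length three or more have degree $\geq 3n$,
\begin{equation}
\label{eq:quadratic}
R^{\leq 3n-2} \subseteq E \cap \cG^2 C .
\end{equation}
On $\cG^2 C$ we have $f = \alpha^2$ and $f' = (\alpha')^2$. We can therefore
form $\tN$ as in \S\ref{subsec:extend} with $k = 3n{-}2$ and
\[
f(v_i) := \gamma(r_i), \qquad f'(v_i) := \gamma'(r_i) .
\]
Note that $|v_i| \geq 2n{-}1$. We verify the three conditions of Lemma
\ref{lem:key}.

\smallskip\noindent
(a) The product of a $v_i$ with any generator has degree at least $3n{-}1$.

\smallskip\noindent
(b) The product of $v_i v_j$ with any generator has degree at least
$5n{-}2 > m$. So any $z \in \tN^m$ is the sum of a linear element
\eqref{eq:linear} and a homogeneous quadratic polynomial $q$ in the $v_i$ with
rational coefficients. Because $d$ vanishes on $\cN$,
\[
dz = \sum_i r_i x_i + \sum_i r_i \frac{\partial q}{\partial v_i} ,
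\]
where $\partial/\partial v_i$ is the graded left derivative. The first sum lies
in $\cN$, while each $\partial q/\partial v_i$ lies in the $\Q$-span of the
$v_j$. The $r_i$ are linearly independent, so $dz = 0$ forces every
$\partial q/\partial v_i$ to vanish, and hence $q = 0$.

\smallskip\noindent
(c) Let $z = y + \sum v_i x_i$ be closed of degree $m$, with all $x_i \in R$.
Then
\[
|x_i| = m - |v_i| \leq (5n-3) - (2n-1) = 3n-2 ,
\]
so the $x_i$, like the $r_i$, belong to $E \cap \cG^2 C$ by
\eqref{eq:quadratic}. Consider $b := \sum r_i \cdot x_i \in \cG^2 E$. Its image
in $\cG^4 C \subseteq \cG^4 H$ is $dz = 0$, so $b \in \cB^{m+1}(H)$. By
\eqref{eq:bmt},
\[
[f(z)] = f_\#[y] + \Big[\sum_i \gamma(r_i)\,\alpha^2(x_i)\Big]
= f_\#[y] + \cF(b) ,
\]
and in the same way $[f'(z)] = f'_\#[y] + \cF'(b)$. These two classes are
equal.
\end{proof}

\subsection{Above the middle dimension}
\label{subsec:middle}

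The second application of the lemma shows that there are no further
obstructions. It plays the role that \cite[Proposition 3.4(ii)]{CN} has in the
original proof.

\begin{prop}
\label{prop:step}
If $k \geq 2$ and $2k > m$, then every $k$-bridge $\cN$ is contained in a
$(k{+}1)$-bridge whose maps extend those of $\cN$.
\end{prop}

\begin{proof}
Form $\tN$ as in \S\ref{subsec:extend} with $k{+}1$ in place of $k$, extending
$f$ and $f'$ in any way. All the $v_i$ have degree $k$. Condition (a) of Lemma
\ref{lem:key} holds because the product of a $v_i$ with an element of positive
degree has degree at least $k{+}2$. Condition (b) holds because $2k > m$.

For (c), let $z = y + \sum v_i x_i$ be closed of degree $m$, with
$[x_i] \in R^{m-k}$. This space is zero since $m - k < k$, so $x_i = du_i$ for
some $u_i \in \cN$. Then
\[
z - (-1)^k d\Big(\sum_i v_i u_i\Big) = y - (-1)^k \sum_i r_i u_i \in \cN .
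\]
Thus $[z]$ comes from $H^*(\cN)$, where $f_\#$ and $f'_\#$ agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Proposition \ref{prop:start} provides a $(3n{-}2)$-bridge $\cN_{3n-2}$. Since
$n \geq 2$, we have $2(3n-2) > 5n-3 \geq m$. Proposition \ref{prop:step}
therefore yields a chain $\cN_{3n-2} \subseteq \cN_{3n-1} \subseteq \cdots$ with
compatible maps to $\cA$ and $\cA'$, in which $\cN_k$ is a $k$-bridge. Every
closed element of the union $\cN$ lies in $\cN_k$ for all large $k$, so $\cN$ is
a bridge with $R = 0$.
\end{proof}

\begin{rmk}
For $m = 5n{-}2$, condition (b) can fail in the proof of Proposition
\ref{prop:start}, since a cocycle of degree $m$ may contain terms $v_i v_j x$
with $x \in C$. Cocycles of that shape are the ones that define the pentagonal
Massey tensor of Nagy and Nordström \cite{NN}.
\end{rmk}

\subsection{From algebras to manifolds}

To return to topology we need two standard facts from Sullivan's theory
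\cite{sullivan}.
\begin{itemize}
\item Any DGA $\cN$ with $H^0(\cN) = \Q$ and $H^1(\cN) = 0$ has a minimal
model, that is, a quasi-isomorphism $\cM \to \cN$ from a minimal Sullivan
algebra \cite[\S 12]{FHT}.
\item Let $X$ and $X'$ be simply-connected spaces of the homotopy type of CW
complexes, with rational homology of finite type. If $\mu : \cM \to \PL(X)$ and
$\mu' : \cM \to \PL(X')$ are minimal models with the same domain, then there is
a homotopy equivalence $g : X'_\Q \to X_\Q$ such that
$g^* \circ \mu_\# = \mu'_\#$ \cite[\S 17]{FHT}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:type}]
If (i) holds, then $G$ is induced by the chain of quasi-isomorphisms
\[
\PL(M) \leftarrow \PL(M_\Q) \to \PL(M'_\Q) \to \PL(M') ,
\]
and (ii) follows from Lemma \ref{lem:invariance}.

Conversely, assume (ii). Simply-connected manifolds are orientable, so $H^*(M)$
and $H^*(M')$ are $m$-dimensional Poincar\'e. Theorem \ref{thm:alg} gives
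quasi-isomorphisms $f : \cN \to \PL(M)$ and $f' : \cN \to \PL(M')$ with
$f'_\# = G \circ f_\#$. Composing them with a minimal model $\cM \to \cN$ gives
minimal models $\mu$ and $\mu'$ of $M$ and $M'$ with
$\mu'_\# = G \circ \mu_\#$. The resulting homotopy equivalence
$g : M'_\Q \to M_\Q$ has $g^* = G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formal}]
Formality of $M$ means that $\PL(M)$ is joined by a chain of quasi-isomorphisms
to $\cA' := (H^*(M), 0)$. The \bmt{} of $\cA'$ is zero, since one can take
$\gamma = 0$. So if $M$ is formal then $\cF_M = 0$ by Lemma
\ref{lem:invariance}. If $\cF_M$ vanishes on $\cB^{m+1}(M)$, then Theorem
\ref{thm:alg} with $\cA = \PL(M)$ and $G$ the identity provides the required
chain.
\end{proof}

\end{document}
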